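\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}

\title{Matching Information Bounds for Mean Estimation\\ with Log-Concave Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a finite-sample replacement for the Cram\'er--Rao bound, and prove that it is attained, for observations $Y_i=\ip{a_i}{\theta}+\eps_i$ with independent errors of known log-concave densities. Nothing is assumed about the vectors $a_i\in\R^d$, the sample size or the smoothness of the densities, and the Fisher information may be infinite. Let $J_i(\sigma)$ be the Fisher information of $\eps_i$ after Gaussian smoothing at scale $\sigma$, and let $\Sigma$ solve $\Sigma^{-1}=2\sum_i J_i\big((a_i^\top\Sigma a_i)^{1/2}\big)\,a_ia_i^\top$. We show that the minimax error covariance $R$ satisfies $c\,\Sigma/\log(2d)\preceq R\preceq C\,\Sigma$ with universal constants. The logarithm is necessary in general. It disappears from the determinant, and it disappears altogether for errors slightly more regular than uniform ones. For uniform or exponential errors, $\Sigma$ is given by the $\ell_1$ Lewis weights of the design, and two-point lower bounds can be too small by a factor $\sqrt d$.
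\end{abstract}

\section{Introduction}

In a location model, one observes $n$ noisy copies of an unknown real number. We study the version of that problem in which the mean of the observations depends linearly on a vector $\theta\in\R^d$:
\begin{equation}\label{eq:model}
Y_i=\ip{a_i}{\theta}+\eps_i\,,\qquad i=1,\dots,n\,.
\end{equation}
The vectors $a_i$ are known, nonzero and span $\R^d$. They are the rows of a matrix $A$. The errors are independent and $\eps_i$ has a known log-concave density $f_i$. Gaussian, Laplace, logistic, exponential and uniform errors are all allowed. The location model is the case $d=1$, $a_i=1$.

\paragraph{The minimax covariance}
An estimator is equivariant if $\hat\theta(Y+Au)=\hat\theta(Y)+u$ for all $u\in\R^d$. Let $U=(A^\top A)^{-1}A^\top\eps$ be the error of least squares and let $Q=\eps-AU$ be the vector of residuals, which is observed. The error of an equivariant estimator has the form $U-g(Q)$, and the best choice is $g(Q)=\E[U\mid Q]$ \citep{pitman}.

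\begin{definition}
The \emph{minimax covariance} of the model \eqref{eq:model} is $R=\E[\Cov(U\mid Q)]$.
\end{definition}

Every equivariant estimator, randomized or not, has an error with second moment matrix at least $R$. By the Hunt--Stein theorem \citep{kiefer}, for the quadratic and interval losses used below, the minimax risk over all estimators is the smallest risk of an equivariant one. Hence
\[
\inf_{\hat\theta}\sup_{\theta}\E_\theta\big[(\hat\theta-\theta)^\top B(\hat\theta-\theta)\big]=\Tr(BR)\qquad\text{for every } B\succeq0\,.
\]
The optimal estimator is thus known. Its error, an average over posterior distributions in dimension $d$, is not.

\paragraph{The Fisher information}
The Cram\'er--Rao inequality reads $R\succeq(\sum_i I(f_i)a_ia_i^\top)^{-1}$, where $I(f)=\int (f')^2/f$. For the location model, \citet{dm} prove a high-probability counterpart of order $\sqrt{2\log(1/\delta)/(nI)}$. Their bound is asymptotic and requires quadratic mean differentiability. Bounds of this kind say nothing when $I$ is infinite, as it is for uniform errors. When $I$ is finite they can still be far from the truth at a given $n$, because a sharp feature of the density is of no use until some observations fall near it. This leaves two questions:
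\begin{itemize}[nosep]
\item Which quantity replaces the Fisher information for a given sample size, design and error distribution?
\item Is that quantity both a lower bound for all estimators and the error of some estimator?
\end{itemize}

\paragraph{Smoothing at the scale of the error}
Our answer is to smooth the $i$-th error at the scale at which $\ip{a_i}{\theta}$ can be estimated. That scale depends on the information carried by all the observations, so one obtains a fixed-point equation for a matrix $\Sigma$. Adding noise can only make estimation harder, so it is natural that $\Sigma$ should give an upper bound on $R$. The main point of this paper is that it also gives a lower bound, in every direction, for the original unsmoothed model.

\subsection{Related work}

\noindent\textit{Finite-sample location estimation.}
The smoothed Fisher information was brought to this problem by \citet{glpv22}, and to multivariate location by \citet{glp23}. These works obtain sharp constants in terms of a prescribed smoothing radius, for densities that need not be log-concave. The matching lower bound of \citet{glpv22} concerns the smoothed density. In dimension one, \citet{glpv23} compute minimax estimators, and \citet{cv} study when the two-point testing rate can be reached.

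\smallskip\noindent\textit{Two-point lower bounds.}
For a real linear functional on a convex set of distributions, two-point bounds are tight \citep{dl,jn,pw}, and \citet{vpz} obtain exact exponents for symmetric moment classes. The family \eqref{eq:model} is not convex. We will see that two-point bounds miss a power of $d$ there, even for a single coordinate of $\theta$.

\smallskip\noindent\textit{Proportional asymptotics.}
The closest earlier formula is that of \citet{bbey}. For a Gaussian design, identically distributed log-concave errors and $d/n\to\kappa$, they identify the error $\sigma$ of the best M-estimator as the solution of $\sigma^2J(\sigma)=\kappa$. See also \citet{donmon}, and \citet{barbier} for Bayes risks. Our equation is a matrix version of theirs. These results give exact limits for random designs, while ours hold for every fixed design and sample size.

\smallskip\noindent\textit{Non-regular models.}
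The fixed-dimension asymptotics of densities with jumps are classical \citep{ih,smith}. For uniform errors, \citet{yn} prove non-asymptotic bounds for the Chebyshev estimator under several designs, along with minimax lower bounds. We are not aware of earlier matching bounds for arbitrary designs, even for uniform errors.

\subsection{Summary of our contributions}

\begin{itemize}[noitemsep]
\item We determine $R$ for every design and all log-concave errors, up to a factor $\log(2d)$ in the order of positive semidefinite matrices, and $(\det R)^{1/d}$ up to a universal constant (Theorem~\ref{thm:main}). The logarithm cannot be removed (Proposition~\ref{prop:log}).
\item We prove a Cram\'er--Rao inequality that needs no regularity, in which each observation counts for the square of a hazard rate (Theorem~\ref{thm:hazard}).
\item We deduce bounds on confidence intervals, explicit rates for non-regular errors, and bounds for linearly dependent errors (Section~\ref{sec:app}).
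\end{itemize}

Throughout, $c$ and $C$ are positive universal constants that may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$.

\section{The self-consistent covariance}

\subsection{Definition and main result}

For a log-concave density $f$ and $\sigma>0$, let $J_f(\sigma)$ be the Fisher information of $\eps+\sigma Z$, where $\eps\sim f$ and $Z$ is an independent standard Gaussian. We write $J_i$ for $J_{f_i}$.

\begin{lemma}\label{lem:exist}
There is a unique positive definite matrix $\Sigma$ such that
\begin{equation}\label{eq:fixed}
\Sigma^{-1}=2\sum_{i=1}^nJ_i(\sigma_i)\,a_ia_i^\top\,,\qquad \sigma_i^2=a_i^\top\Sigma a_i\,.
\end{equation}
\end{lemma}

The proof, in Appendix~\ref{app:one}, obtains $\Sigma$ by iterating \eqref{eq:fixed}. The factor $2$ is there to ensure existence: without it, the equation has no solution when $n=d$.

\begin{theorem}\label{thm:main}
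The following holds for all $n$, $d$, all designs and all log-concave error densities.
\begin{enumerate}[label=(\roman*),nosep]
\item $\dfrac{c}{\log(2d)}\,\Sigma\preceq R\preceq C\,\Sigma$.
\item $(\det R)^{1/d}\asymp(\det\Sigma)^{1/d}$ and $\Tr(\Sigma^{-1}R)\asymp d$.
\item Let $p\in(1,2]$ and $K\ge1$. If $J_i(x\sigma_i)\le Kx^{p-2}J_i(\sigma_i)$ for all $i$ and all $x\in(0,1]$, then $R\succeq c\,(p-1)K^{-2}\,\Sigma$.
\end{enumerate}
\end{theorem}

The condition in (iii) always holds with $p=1$ and a universal $K$, by \eqref{eq:scales} below. The exponent $p=1$ corresponds to a density with a jump. The logarithm is therefore needed only for the least regular log-concave errors.

\subsection{The hazard scale of a log-concave density}

The lower and upper bounds communicate through one function. If $f$ has distribution function $F$, set
\[
\ell(x)=\frac{F(x)(1-F(x))}{f(x)}\,,\qquad s=\frac1{\sup f}\,,
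\]
with $\ell=0$ outside the interior of the support. Then $1/\ell$ is the sum of the left and right hazard rates. For the uniform density, $\ell$ is comparable to the distance to the boundary. Hazard rates were related to the Fisher information by \citet{ej}.

\begin{lemma}\label{lem:ell}
Let $\eps$ have a log-concave density $f$. Then $\ell$ is $1$-Lipschitz on $\R$, $\ell\le s$, $|f'|\le f/\ell$ almost everywhere on the support, and $f\ge1/(2s)$ at the median. Moreover $\eps=T(\zeta)$ with $\zeta$ standard logistic and $T'=\ell\circ T$, and for every Lipschitz function $\psi$,
\begin{equation}\label{eq:poincare}
\Var\psi(\eps)\le16\,\E[\ell(\eps)^2\psi'(\eps)^2]\le16s^2\,\E[\psi'(\eps)^2]\,.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:N}
Let $N(\sigma)=\E\min\{1,\sigma^2/\ell(\eps)^2\}$. For all $\sigma>0$ and all $0<x\le y\le4s$,
\[
\sigma^2J_f(\sigma)\asymp N(\sigma)\,,\qquad N(\sigma)\le C\,\frac\sigma s\,,\qquad\frac{N(x)}x\le C\,\frac{N(y)}y\,.
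\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:one}. We write $\ell_i$, $s_i$, $N_i$ for the quantities attached to $f_i$.

\paragraph{Normalization}
Replace $\theta$ by $\Sigma^{-1/2}\theta$ and divide $Y_i$ by $\sigma_i$. This turns $\Sigma$ into the identity and $R$ into $\Sigma^{-1/2}R\Sigma^{-1/2}$. The rows of the design become unit vectors $\xi_i$, and with $\tau_i=2J_i(1)$ equation \eqref{eq:fixed} becomes
\begin{equation}\label{eq:frame}
\sum_i\tau_i\,\xi_i\xi_i^\top=I\,,\qquad\text{so that}\quad\tau_i\le1\,,\quad\sum_i\tau_i=d\,.
\end{equation}
Since $J_i(1)\ge1/(1+\Var\eps_i)$, we have $\Var\eps_i\ge1$, and \eqref{eq:poincare} gives $4s_i\ge1$. In the original units this says $\sigma_i\le4s_i$. Lemma~\ref{lem:N} now yields
\begin{equation}\label{eq:scales}
\tau_i\le\frac C{s_i}\,,\qquad x^2J_i(x)\le Cx\tau_i\ \ (x\le1)\,,\qquad\sigma^2J_i(\sigma)\ge c\sigma\tau_i\ \ (1\le\sigma\le4s_i)\,.
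\end{equation}
It suffices to prove Theorem~\ref{thm:main} in this \emph{normalized model}.

\section{Lower bounds}

\subsection{A Cram\'er--Rao inequality without regularity}

The Cram\'er--Rao proof moves the parameter in a fixed direction, which has infinite cost as soon as a density has a jump. We let the direction depend on the errors, so that it avoids the observations that are close to a sharp feature.

\begin{theorem}\label{thm:hazard}
Let $M=\sum_i\ell_i(\eps_i)^{-2}a_ia_i^\top$. Then $R\succeq\frac23\,\E[M^{-1}]$.
\end{theorem}

For uniform errors, $M$ is comparable to the Hessian of the logarithmic barrier of the polytope of feasible parameters. The derivative computation below is of the kind used to prove strong self-concordance of that barrier \citep{llv}.

\begin{proof}
Write $\eps_i=T_i(\zeta_i)$ as in Lemma~\ref{lem:ell}, and let $\partial_i$ be the derivative in $\zeta_i$. The logistic density is $e^{-V}$ with $|V'|\le1$ and $0\le V''\le1/2$. Let $W$ be the matrix with rows $a_i/\ell_i(\eps_i)$, so that $M=W^\top W$, and let $P=WM^{-1}W^\top$, an orthogonal projection. Fix $v\in\R^d$ and define a vector field on $\R^n$ by
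\[
\beta(\zeta)=WM^{-1}v\,,\qquad\text{for which}\quad|\beta|^2=v^\top M^{-1}v\,.
\]
It is bounded because $\ell_i\le s_i$. Almost everywhere, $\partial_iW=-\ell_i'(\eps_i)\,e_ie_i^\top W$, and hence
\[
\partial_i\beta=-\ell_i'(\eps_i)\,\beta_i\,(I-2P)e_i\,.
\]
The matrix $I-2P$ is orthogonal and $|\ell_i'|\le1$. Thus $\sum_i|\partial_i\beta|^2\le|\beta|^2$, and $\beta$ is Lipschitz.

Let $S=\sum_i(V'(\zeta_i)\beta_i-\partial_i\beta_i)$. Integration by parts gives $\E[hS]=\E\ip{\beta}{\nabla_\zeta h}$ for Lipschitz $h$. It also gives
\[
\E[S^2]=\E\sum_{i,j}\partial_i\beta_j\,\partial_j\beta_i+\E\sum_iV''(\zeta_i)\beta_i^2\le\frac32\,\E|\beta|^2\,,
\]
where the identity is first proved for smooth fields and extends to $\beta$ by mollification.

For a smooth function $h$ of $\eps$, we have $\ip{\beta}{\nabla_\zeta h}=\ip{AM^{-1}v}{\nabla_\eps h}$. This equals $v^\top M^{-1}v$ if $h=\ip vU$, and it vanishes if $h$ is a function of $Q$. By density, $\E[g(Q)S]=0$ for all square integrable $g(Q)$. Therefore
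\[
\E[v^\top M^{-1}v]=\E\big[\ip{v}{U-\E[U\mid Q]}\,S\big]\le\sqrt{v^\top Rv}\,\sqrt{\tfrac32\,\E[v^\top M^{-1}v]}\,.\qedhere
\]
\end{proof}

\subsection{From random weights to the fixed point}

It remains to bound $\E[M^{-1}]$ from below. Jensen's inequality is useless here, since the weights $\ell_i(\eps_i)^{-2}$ may have infinite mean. In the normalized model, \eqref{eq:scales} says that a weight exceeds $t^{-2}$ with probability at most $C\tau_it$. This leads to the following Poisson problem.

\begin{lemma}\label{lem:poisson}
Assume \eqref{eq:frame} and let $p\in[1,2]$. Consider a Poisson process of points $(t,i)$ in $(0,1]\times\{1,\dots,n\}$ with intensity $\tau_i\,dt$, and let $\Gamma_p=I+\sum_{(t,i)}t^{-2/p}\xi_i\xi_i^\top$. Then
\[
\E[\Gamma_p^{-1}]\succeq c\,\Big(1+4\int_{1/(2d)}^1t^{1-2/p}\,dt\Big)^{-1}I\,,\qquad\E\log\det\Gamma_p\le Cd\,.
\]
\end{lemma}

We look for a vector correlated with a given direction and almost orthogonal to all the $\xi_i$ of large weight. We build it by successive projections, as in the randomized Kaczmarz method \citep{sv}. The order matters: the heaviest constraints come last, so that each constraint is disturbed only by rarer ones.

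\begin{proof}
For $0<r<t\le1$, let $T_{r,t}$ be the composition of the projections $I-\xi_i\xi_i^\top$ over the points with times in $(r,t]$, applied in decreasing order of time. By \eqref{eq:frame}, these projections move a vector $z$ with drift $-z$, and its squared norm with drift $-|z|^2$. Hence, for fixed $z$,
\[
\E[T_{r,t}z]=e^{-(t-r)}z\,,\qquad\E|T_{r,t}z|^2=e^{-(t-r)}|z|^2\,,
\]
and consequently
\begin{equation}\label{eq:move}
\E|T_{r,t}z-z|^2=(1-e^{-(t-r)})|z|^2\le t|z|^2\,.
\end{equation}
Fix a unit vector $v$. Set $r=1/(2d)$ and $w=T_{r,1}v$, and let $\Gamma'$ be defined as $\Gamma_p$ from the points with $t>r$ only. The Mecke formula \citep{lp} gives
\[
\E[w^\top\Gamma'w]=\E|w|^2+\int_r^1t^{-2/p}\sum_i\tau_i\,\E\ip{\xi_i}{T_{r,t}(I-\xi_i\xi_i^\top)T_{t,1}v}^2\,dt\,.
\]
For fixed $t$, the matrix $\Delta=T_{r,t}-I$ and the vector $z=T_{t,1}v$ are independent, and $|z|\le1$. Since $\xi_i$ is orthogonal to $(I-\xi_i\xi_i^\top)z$, the inner product in the integral equals
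\[
\ip{\xi_i}{\Delta z}-\ip{\xi_i}{z}\ip{\xi_i}{\Delta\xi_i}\,.
\]
By \eqref{eq:frame} and \eqref{eq:move}, the sum over $i$ is at most $2\E|\Delta z|^2+2t\,\E|z|^2\le4t$. So $\E[w^\top\Gamma'w]\le D$, where $D=1+4\int_r^1t^{1-2/p}dt$. Also $\E\ip wv\ge e^{-1}$.

For every real $\gamma$ we have $v^\top\Gamma'^{-1}v\ge2\gamma\ip wv-\gamma^2w^\top\Gamma'w$. Taking expectations and $\gamma=1/(eD)$ gives $\E[v^\top\Gamma'^{-1}v]\ge e^{-2}/D$. With probability $e^{-dr}=e^{-1/2}$, independently of $\Gamma'$, there is no point with $t\le r$, and then $\Gamma_p=\Gamma'$. This proves the first bound.

For the second, adding $t^{-2/p}\xi_i\xi_i^\top$ to a matrix larger than $I$ multiplies its determinant by at most $1+t^{-2}$. Thus $\E\log\det\Gamma_p\le d\int_0^1\log(1+t^{-2})\,dt$.
\end{proof}

The lower bounds of Theorem~\ref{thm:main} follow by coupling $M$ with $\Gamma_p$. See Appendix~\ref{app:lower}.

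\section{Upper bound}

We add independent noise to the observations on purpose, to turn the sharp features of the densities into curvature. Curvature controls the error through the inequality of \citet[Theorem 4.1]{bl}: if $U$ has density proportional to $e^{-\Phi}$ with $\Phi$ of class $C^2$ and $\nabla^2\Phi\succ0$, then $\Cov(U)\preceq\E[(\nabla^2\Phi(U))^{-1}]$.

\begin{lemma}\label{lem:bl}
Let $\eta_1,\dots,\eta_n$ be independent of each other and of the errors. Suppose that $\eps_i+\eta_i$ has density $e^{-V_i}$ with $V_i$ convex and $C^2$, and that the vectors $a_i$ for which $V_i''>0$ everywhere span $\R^d$. With $H_i=V_i''(\eps_i+\eta_i)$,
\[
R\preceq\E\Big[\Big(\sum_iH_i\,a_ia_i^\top\Big)^{-1}\Big]\,.
\]
\end{lemma}

\begin{proof}
The optimal estimator computed from the data $Y_i+\eta_i$ is a randomized equivariant estimator in the original model. So $R$ is at most the minimax covariance of the noisier model. In that model, the density of $U$ given $Q$ is proportional to $u\mapsto\exp(-\sum_iV_i(Q_i+\ip{a_i}u))$. Apply the Brascamp--Lieb inequality given $Q$ and average over $Q$.
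\end{proof}

The variables $H_i$ are independent, which is what makes this bound usable. If $\eta_i$ is Gaussian with variance $\sigma^2$, then $0\le H_i\le\sigma^{-2}$ and $\E H_i=J_i(\sigma)$. Smoothing every observation at its scale $\sigma_i$ therefore gives a matrix with mean $\Sigma^{-1}/2$. This is not enough, because that matrix is often nearly singular and its inverse can have infinite mean.

We use all scales together. Some observations are smoothed at a random scale, and those smoothed at a given scale cover the directions missed at finer ones. The other observations receive a coarse smoothing that guarantees curvature everywhere.

\begin{lemma}\label{lem:coarse}
Let $\eps$ be log-concave, let $b=64s$, and let $\eta$ be independent with density proportional to $\exp(-\sqrt{1+z^2/b^2})$. Then $\eps+\eta$ has density $e^{-V}$ with $V''>0$ and $\E[1/V''(\eps+\eta)]\le Cs^2$.
\end{lemma}

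Both groups of observations must see every direction. A random split would cost a factor $\log d$. We use instead the following form of the solution of the Kadison--Singer problem \citep{mss}.

\begin{theorem}[\citealp{kls}]\label{thm:signs}
For any $u_1,\dots,u_m\in\R^d$ there are signs such that, in operator norm, $\|\sum_i\pm u_iu_i^\top\|\le4\,\|\sum_i(u_iu_i^\top)^2\|^{1/2}$.
\end{theorem}

Lemma~\ref{lem:coarse} and the bound $R\preceq C\Sigma$ are proved in Appendix~\ref{app:upper}. The added noise only serves the analysis. The bound is attained by the estimator of \citet{pitman}, which is the mean of the log-concave density proportional to $\prod_if_i(Y_i-\ip{a_i}\theta)$.

\section{Applications}\label{sec:app}

The results of this section are proved in Appendix~\ref{app:app}.

\subsection{Confidence intervals}

Adapting the terminology of \citet{dm}, we call $(x,\delta)$-estimator of $\ip v\theta$ an estimator whose error exceeds $x$ with probability at most $\delta$ for every $\theta$. Let $x^*(v,\delta)$ be the infimum of the $x$ for which one exists.

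\begin{proposition}\label{prop:conf}
For all $v\ne0$ and $\delta\le1/8$,
\[
\tfrac15\sqrt{v^\top Rv}\le x^*(v,\delta)\le3\sqrt{v^\top Rv}\,\log_2(1/\delta)\,.
\]
In particular, $c\sqrt{v^\top\Sigma v/\log(2d)}\le x^*(v,\delta)\le C\sqrt{v^\top\Sigma v}\,\log(1/\delta)$.
\end{proposition}

Neither dependence on $\delta$ can be improved in general, as one sees from a single uniform or exponential observation.

\subsection{Explicit rates}

\paragraph{Lewis weights}
For $p\in[1,2]$ there is a unique positive definite matrix $L_p$ such that
\[
L_p^{-1}=\sum_i(a_i^\top L_pa_i)^{p/2-1}a_ia_i^\top\,.
\]
The numbers $(a_i^\top L_pa_i)^{p/2}$ are the $\ell_p$ Lewis weights of $A$ \citep{lewis,cp}, and $L_2=(A^\top A)^{-1}$.

\begin{corollary}\label{cor:lewis}
Suppose that all errors have density $f$, and that $K^{-1}\le\sigma^{2-p}J_f(\sigma)\le K$ for $\sigma\le4s$. Up to constants that depend only on $K$ and $p$, the matrix $R$ is of order $L_p$ if $p\in(1,2]$, and it lies between $L_1/\log(2d)$ and $L_1$ if $p=1$.
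\end{corollary}

By Lemma~\ref{lem:N}, uniform and exponential errors have $p=1$, and Gamma errors with shape parameter in $(1,2)$ have $p$ equal to that parameter. For such errors, $L_p$ plays the role that $(A^\top A)^{-1}$ plays in the Gaussian linear model.

\paragraph{Balanced designs}
Call a design balanced if $a_i^\top(A^\top A)^{-1}a_i=d/n$ for all $i$.

\begin{corollary}\label{cor:balanced}
Suppose that the design is balanced and that all errors have density $f$. Let $\sigma$ solve $2\sigma^2J_f(\sigma)=d/n$. Then $\Sigma=\frac{n\sigma^2}d(A^\top A)^{-1}$ and
\[
\inf_{\hat\theta}\sup_\theta\,\frac1n\,\E_\theta|A(\hat\theta-\theta)|^2\asymp\sigma^2\,.
\]
\end{corollary}

The equation of \citet{bbey} thus gives the minimax risk, up to universal constants, for every balanced design and every $n\ge d$. For errors uniform on $[0,1]$ this risk is of order $(d/n)^2$.

\subsection{Two examples and an extension}

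\paragraph{Two-point bounds are not enough}
Let the errors be uniform on $[0,1]$, and let the rows of $A$ be the vectors of $\{-1,1\}^d$, each repeated equally often. By symmetry $R$ is a multiple of the identity. Corollary~\ref{cor:balanced} and Proposition~\ref{prop:conf} then show that each coordinate of $\theta$ has minimax error of order $\sqrt d/n$ at any fixed level $\delta\le1/8$.

The Hellinger affinity between the laws of $Y$ under $\theta$ and $\theta+u$ is $\prod_i(1-|\ip{a_i}u|)_+$, which is at most $e^{-cn|u|}$ by Khintchine's inequality. At a fixed level, no two-point argument can therefore give more than order $1/n$. The missing factor $\sqrt d$ is the price of not knowing the other coordinates.

\paragraph{The logarithm is necessary}
The loss in Theorem~\ref{thm:main}(i) comes from pairs of observations that are both close to a jump of the density.

\begin{proposition}\label{prop:log}
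For every $d\ge2$ there are a design with errors uniform on $[0,1]$ and a vector $v\neq0$ such that $v^\top Rv\le C\,v^\top\Sigma v/\log(2d)$.
\end{proposition}

\paragraph{Dependent errors}
Suppose that we observe $X=D\theta+B\eps$, where $\eps$ has independent log-concave coordinates, $B$ has full row rank and $D$ has full column rank. This covers moving-average errors, random effects, and multivariate location with noise that is a linear mixture of independent sources. Let $B^+$ be a right inverse of $B$, let the columns of $G$ be a basis of $\ker B$, and consider the model $Y=B^+D\theta+G\nu+\eps$ with a nuisance parameter $\nu$. Its equivariant estimators of $\theta$ are exactly the equivariant functions of $BY=X$. The minimax covariance for $X$ is thus a diagonal block of the one for $Y$, and Theorem~\ref{thm:main}(i) applies with $d$ replaced by $d+\dim\ker B$.

\section{Conclusion and open problems}

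For log-concave errors, the Fisher information smoothed at the scale of the estimation error describes the minimax covariance at every sample size. Several questions are not settled here.

The factor $\log(2d)$ is a defect of the matrix $\Sigma$, but perhaps not of the bound in Theorem~\ref{thm:hazard}. We do not know whether $R\preceq C\,\E[M^{-1}]$ always holds. Theorem~\ref{thm:main} and its proof give this inequality only up to the same logarithm.

Proposition~\ref{prop:conf} determines the radius of confidence intervals at a fixed level, but not its growth as $\delta\to0$ for a given design and density.

Finally, we assumed that the error densities are known and that the noise is a linear image of independent variables. Equation \eqref{eq:fixed} has an obvious analogue for an arbitrary log-concave noise vector, but our lower bound uses the fact that each observation constrains a single direction. It also remains to find out whether $\Sigma$ can be attained when the common density of the errors is symmetric and unknown.

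\appendix

\section{Proofs: the self-consistent covariance}\label{app:one}

\begin{proof}[Proof of Lemma~\ref{lem:ell}]
Let $\varphi(q)=f(F^{-1}(q))$ for $q\in(0,1)$. Its derivative is $(f'/f)\circ F^{-1}$, so $\varphi$ is concave \citep{bobkov}. It is positive, with supremum $1/s$. Hence
\begin{equation}\label{eq:profile}
-\frac{\varphi(q)}{1-q}\le\varphi'(q)\le\frac{\varphi(q)}q\,,\qquad\varphi(q)\ge\frac{\min\{q,1-q\}}s\,.
\end{equation}
At $x=F^{-1}(q)$ we have $\ell(x)=q(1-q)/\varphi(q)$. So \eqref{eq:profile} gives $\ell\le s$, $|f'|\le f/\ell$ and the bound at the median. It also gives, almost everywhere,
\[
\ell'(x)=1-2q-q(1-q)\,\varphi'(q)/\varphi(q)\in[-q,1-q]\,.
\]
The function $\log(F/(1-F))$ maps the interior of the support onto $\R$, has derivative $1/\ell$, and sends $\eps$ to a standard logistic variable. Let $T$ be its inverse. At a finite endpoint of the support, $\ell$ has a limit and $\int1/\ell$ diverges, so that limit is $0$. Thus $\ell$ is $1$-Lipschitz on $\R$.

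The logistic density lies between $e^{-|z|}/4$ and $e^{-|z|}$. Hardy's inequality $\int(h-h(0))^2e^{-|z|}\le4\int h'^2e^{-|z|}$, applied to $h=\psi\circ T$, gives \eqref{eq:poincare}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:N}]
Let $m=\max\{\ell,\sigma\}$, so that $N(\sigma)=\sigma^2\E[m(\eps)^{-2}]$, and let $X=\eps+\sigma Z$.

\emph{Upper bound on $J_f$.} The function $\chi=\min\{1,\ell/\sigma\}$ is Lipschitz and vanishes outside the support. For a smooth compactly supported $h$, split $h'(X)$ into $\chi(\eps)h'(X)$ and $(1-\chi(\eps))h'(X)$. Integrating by parts in $\eps$ and in $Z$ respectively,
\[
\E h'(X)=\E[h(X)S]\,,\qquad S=-\frac{(\chi f)'}f(\eps)+(1-\chi(\eps))\frac Z\sigma\,.
\]
So the score of $X$ is $\E[S\mid X]$ up to sign, and $J_f(\sigma)\le\E S^2$. By Lemma~\ref{lem:ell}, each of $|\chi'|$, $\chi|f'|/f$ and $(1-\chi)/\sigma$ is at most $1/m$. Hence $|S|\le(2+|Z|)/m(\eps)$ and $J_f(\sigma)\le C\,\E[m(\eps)^{-2}]$.

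\emph{Lower bound on $J_f$.} The function $m$ is $1$-Lipschitz and at least $\sigma$. For $y$ between $\eps$ and $X$, the ratio $m(y)/m(\eps)$ therefore lies between $(1+|Z|)^{-1}$ and $1+|Z|$. Let $\psi'=m^{-2}$. Then
\[
\E\psi'(X)\ge c\,\E[m(\eps)^{-2}]\,,\qquad|\psi(X)-\psi(\eps)|\le\frac{|Z|(1+|Z|)^2}{m(\eps)}\,.
\]
By \eqref{eq:poincare}, $\Var\psi(\eps)\le16\,\E[m(\eps)^{-2}]$, so $\Var\psi(X)\le C\,\E[m(\eps)^{-2}]$. We conclude with the inequality $J_f(\sigma)\ge(\E\psi'(X))^2/\Var\psi(X)$.

\emph{Growth of $N$.} The variable $q=F(\eps)$ is uniform, and $1/\ell(\eps)=\varphi(q)/q+\varphi(q)/(1-q)$. Let $N_-$ and $N_+$ be defined as $N$ with $1/\ell(\eps)$ replaced by each of these two terms. Then $\max\{N_-,N_+\}\le N\le2(N_-+N_+)$, and by symmetry it suffices to treat $N_-$. With $G(x)=\P(\varphi(q)/q\ge1/x)$,
\[
N_-(\sigma)=\int_1^\infty2u^{-3}G(\sigma u)\,du\,.
\]
The function $\varphi(q)/q$ is continuous and nonincreasing. Hence $G(x)=x\varphi(G(x))$ whenever $0<G(x)<1$, and $G(x)\le x/s$ in all cases. This gives $N_-(\sigma)\le2\sigma/s$. By \eqref{eq:profile}, $G(s)\ge1/2$. We claim that
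\begin{equation}\label{eq:G}
G(x)/x\le2\,G(y)/y\qquad\text{for }x\le y\le s\,.
\end{equation}
If $G(y)>1/2$, this follows from $G(x)/x\le1/s\le1/y$. If $0<G(x)\le G(y)\le1/2$, concavity gives $\varphi(G(y))\ge\varphi(G(x))/2$, which is \eqref{eq:G}.

Let $x\le y\le s$ and split the integral for $N_-(x)$ at $u=s/y$. By \eqref{eq:G}, the first part is at most $2(x/y)N_-(y)$. The second is at most $2xy/s^2$, while $N_-(y)\ge y^2/(2s^2)$. So $N_-(x)\le6(x/y)N_-(y)$. Finally, if $s<y\le4s$, then $N_-(y)\ge1/2$ and $N_-(x)\le2x/s\le16(x/y)N_-(y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}]
Let $e^{-V}$ be the density of $X=\eps+\sigma Z$, which is log-concave \citep{prekopa}. Then $V''(X)=\sigma^{-2}(1-\Var(Z\mid X))$ lies in $[0,\sigma^{-2})$ and has mean $J_f(\sigma)$. The derivative of $J_f$ with respect to $\sigma^2$ is $-\E[V''(X)^2]$ \citep{mckean}. So $J_f$ is continuous and nonincreasing, and $\sigma^2J_f(\sigma)$ is strictly increasing. The latter tends to $0$ as $\sigma\to0$ by Lemma~\ref{lem:N}. Also $J_f(\sigma)\ge1/(\sigma^2+\Var\eps)$.

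The map $\Psi(S)=\big(2\sum_iJ_i((a_i^\top Sa_i)^{1/2})a_ia_i^\top\big)^{-1}$ is thus continuous and order preserving. Let $S_0=(A^\top A)^{-1}$, for which $0<a_i^\top S_0a_i\le1$. The properties above give $\Psi(tS_0)\preceq tS_0$ for $t\ge\max_i\Var\eps_i$, and $\Psi(tS_0)\succeq tS_0$ for small $t$. The iterates of $\Psi$ from a large multiple of $S_0$ decrease and stay above a small multiple. They converge to a solution.

Let $\Sigma_1,\Sigma_2$ be two solutions and let $t$ be the smallest number with $\Sigma_1\preceq t\Sigma_2$. If $t>1$, then $\Sigma_1\preceq\Psi(t\Sigma_2)\prec t\Psi(\Sigma_2)=t\Sigma_2$, a contradiction. So $\Sigma_1\preceq\Sigma_2$, and by symmetry they are equal.
\end{proof}

\section{Proofs: lower bounds}\label{app:lower}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
We work in the normalized model and write $\ell_i$ for $\ell_i(\eps_i)$. Suppose that $J_i(x)\le Kx^{p-2}J_i(1)$ for all $x\le1$. This is the hypothesis of (iii), and by \eqref{eq:scales} it always holds with $p=1$ and a universal $K$. By Lemma~\ref{lem:N}, there is $K'=CK\ge1$ such that
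\[
\P(\ell_i\le x)\le N_i(x)\le K'\tau_ix^p\qquad(x\le1)\,.
\]
Let $x_0=1/(2K')$. Set $\tilde t_i=(\ell_i/x_0)^p$ if $\ell_i<x_0$, and $\tilde t_i=\infty$ otherwise. For $t\le1$,
\[
\P(\tilde t_i\le t)\le\tau_it/2\le1-e^{-\tau_it}\,.
\]
The right-hand side is the distribution function of the smallest time $t_i$ of a point with label $i$ in Lemma~\ref{lem:poisson}. We can therefore couple the $\tilde t_i$ with that process so that $t_i\le\tilde t_i$ for all $i$.

On $\{\tilde t_i<\infty\}$ we have $\ell_i^{-2}=x_0^{-2}\tilde t_i^{-2/p}$. The complementary event has probability at least $1/2$, so
\[
\E[\ell_i^{-2}\mid\tilde t_i=\infty]\le2x_0^{-2}N_i(1)\le Cx_0^{-2}\tau_i\,.
\]
By independence and \eqref{eq:frame}, $\E[M\mid\tilde t_1,\dots,\tilde t_n]\preceq Cx_0^{-2}\Gamma_p$ under the coupling. Matrix inversion is operator convex and order reversing. With Theorem~\ref{thm:hazard}, we get
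\[
R\succeq\tfrac23\,\E[M^{-1}]\succeq cK^{-2}\,\E[\Gamma_p^{-1}]\,.
\]
The integral in Lemma~\ref{lem:poisson} equals $\log(2d)$ for $p=1$, and is at most $1/(p-1)$ for $p\in(1,2]$. This proves the lower bounds in (i) and (iii). By concavity of $\log\det$,
\[
\log\det R\ge-Cd-\E\log\det\Gamma_1\ge-Cd\,,
\]
and then $\Tr R\ge d(\det R)^{1/d}\ge cd$. The upper bounds in (ii) follow from the one in (i).
\end{proof}

\section{Proofs: upper bound}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
Let $\Phi(z)=\sqrt{1+z^2/b^2}$, so that $|\Phi'|\le1/b$ and $\Phi''(z)=b^{-2}\Phi(z)^{-3}\in(0,b^{-2}]$. Write $\E_y$ and $\Var_y$ for moments given $\eps+\eta=y$. Differentiating the convolution twice gives
\[
V''(y)=\E_y\Phi''(\eta)-\Var_y\Phi'(\eta)\,.
\]
The conditional density of $\eps$ is proportional to $f(x)e^{-\Phi(y-x)}$ and is log-concave. Let $x_0$ be the median of $f$. By Lemma~\ref{lem:ell}, $|\eps-x_0|\le s|\zeta|$, so $\E e^{|\eps-x_0|/b}\le\E e^{|\zeta|/2}\le4$. The conditional density at $x_0$ is therefore at least $f(x_0)/4\ge1/(8s)$. Applying \eqref{eq:poincare} to that density,
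\[
\Var_y\Phi'(\eta)\le16(8s)^2\,\E_y[\Phi''(\eta)^2]\le\tfrac14\,\E_y\Phi''(\eta)\,.
\]
So $V''(y)\ge\frac34\E_y\Phi''(\eta)>0$. By Jensen's inequality, $\E[1/V''(\eps+\eta)]\le\frac43\E[1/\Phi''(\eta)]=Cb^2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We work in the normalized model. Let $k_0$ be a large universal integer.

\emph{Step 1: two groups of observations.}
For $j>k_0$, let $\mathcal I_j=\{i:2^{j-1}<s_i\le2^j\}$. On $\mathcal I_j$ we have $\tau_i\le C2^{-j}$ by \eqref{eq:scales}. Apply Theorem~\ref{thm:signs} to the vectors $\sqrt{\tau_i}\,\xi_i$, $i\in\mathcal I_j$. By \eqref{eq:frame}, it splits $\mathcal I_j$ into two parts, on each of which the sum of the $\tau_i\xi_i\xi_i^\top$ is at least
\[
\tfrac12\sum_{i\in\mathcal I_j}\tau_i\xi_i\xi_i^\top-C2^{-j/2}I\,.
\]
Put one part in a set $\mathcal C$ (coarse) and the other in a set $\mathcal F$ (fine). Put all $i$ with $s_i\le2^{k_0}$ in $\mathcal C$. For $k\ge k_0$, let
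\[
\mathcal C_k=\{i\in\mathcal C:s_i\le2^k\}\,,\quad\mathcal F_k=\{i\in\mathcal F:s_i>2^k\}\,,\quad G_k=\sum_{i\in\mathcal C_k\cup\mathcal F_k}\tau_i\xi_i\xi_i^\top\,.
\]
The set $\mathcal C_k\cup\mathcal F_k$ contains one part of each $\mathcal I_j$, and all $i$ with $s_i\le2^{k_0}$. If $k_0$ is large enough, then $G_k\succeq I/4$ for all $k\ge k_0$. Taking $k$ large shows that $\{\xi_i:i\in\mathcal C\}$ spans $\R^d$.

\emph{Step 2: smoothing.}
For $i\in\mathcal C$, add the noise of Lemma~\ref{lem:coarse}, so that $\E[1/H_i]\le Cs_i^2$. For $i\in\mathcal F$, draw independently an integer $\kappa_i$ among the $k\ge k_0$ with $2^k<s_i$, in such a way that each has probability at least $2^{-(k-k_0)/2}/4$. These lower bounds sum to less than $1$. Add Gaussian noise of standard deviation $2^{\kappa_i}$. Then $4^{\kappa_i}H_i\in[0,1]$, and by \eqref{eq:scales}
\[
\E[4^{\kappa_i}H_i\mid\kappa_i=k]=4^kJ_i(2^k)\ge c\,2^k\tau_i\,.
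\]
Lemma~\ref{lem:bl}, applied given the $\kappa_i$, yields $R\preceq\E[(\sum_iH_i\xi_i\xi_i^\top)^{-1}]$.

Given all these variables, draw for each $i\in\mathcal F$ an independent Bernoulli variable with mean $4^{\kappa_i}H_i$. Set $h_i=\kappa_i$ if it equals $1$, and $h_i=\infty$ otherwise. Let $H_i'=4^{-h_i}$ for $i\in\mathcal F$, and $H_i'=H_i$ for $i\in\mathcal C$. The conditional mean of $H_i'$ is $H_i$. By operator convexity of the inverse,
\[
R\preceq\E[M'^{-1}]\,,\qquad M'=\sum_iH_i'\,\xi_i\xi_i^\top\,.
\]
The $H_i'$ are independent. If $k_0$ is large enough, then for all $k\ge k_0$ and $i\in\mathcal F_k$,
\begin{equation}\label{eq:hit}
\P(h_i=k)\ge\tfrac c4\,2^{(k+k_0)/2}\tau_i\ge64\,\tau_i\,.
\end{equation}

\emph{Step 3: representing a direction.}
Fix a unit vector $v$. If $v=\sum_ib_i\xi_i$, then $v^\top M'^{-1}v\le\sum_ib_i^2/H_i'$ by the Cauchy--Schwarz inequality, with $0/0=0$. We build such coefficients one scale at a time.

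Let $\mathcal G_k$ be the $\sigma$-field generated by the variables $\min\{h_i,k\}$, $i\in\mathcal F$, and let $q_{ik}=\P(h_i\le k\mid\mathcal G_k)$. Given $\mathcal G_k$, the events $\{h_i\le k\}$ are independent. By \eqref{eq:hit}, $q_{ik}\ge64\tau_i$ for $i\in\mathcal F_k$. Start from $r_{k_0}=v$. Given a $\mathcal G_k$-measurable vector $r_k$, set $x_k=G_k^{-1}r_k$ and
\[
b_i^{(k)}=\tau_i\ip{\xi_i}{x_k}\ \ (i\in\mathcal C_k)\,,\qquad b_i^{(k)}=\tau_i\ip{\xi_i}{x_k}\frac{\ind\{h_i\le k\}}{q_{ik}}\ \ (i\in\mathcal F_k)\,,
\]
with $b_i^{(k)}=0$ for all other $i$. The remainder
\[
r_{k+1}=r_k-\sum_ib_i^{(k)}\xi_i=\sum_{i\in\mathcal F_k}\tau_i\ip{\xi_i}{x_k}\Big(1-\frac{\ind\{h_i\le k\}}{q_{ik}}\Big)\xi_i
\]
is $\mathcal G_{k+1}$-measurable. Given $\mathcal G_k$, it is a sum of independent centered vectors. Hence
\begin{equation}\label{eq:contract}
\E[|r_{k+1}|^2\mid\mathcal G_k]\le\sum_{i\in\mathcal F_k}\frac{\tau_i^2\ip{\xi_i}{x_k}^2}{q_{ik}}\le\frac{x_k^\top G_kx_k}{64}\le\frac{|r_k|^2}{16}\,.
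\end{equation}
So $\E|r_k|^2\le16^{-(k-k_0)}$. Once $\mathcal F_k$ is empty we have $r_{k+1}=0$. The coefficients $b_i=\sum_kb_i^{(k)}$ therefore satisfy $\sum_ib_i\xi_i=v$.

\emph{Step 4: cost of the representation.}
For $i\in\mathcal F_k$, we have $1/H_i'\le4^k$ whenever $b_i^{(k)}\ne0$. By the last two inequalities of \eqref{eq:contract}, these indices contribute at most $4^k\E|r_k|^2$ to $\E\sum_i(b_i^{(k)})^2/H_i'$. For $i\in\mathcal C_k$, the variable $H_i'$ is independent of $x_k$, and $\tau_i\E[1/H_i']\le C\tau_is_i^2\le C2^k$ by \eqref{eq:scales}. These indices contribute at most $C2^k\E[x_k^\top G_kx_k]\le C2^k\E|r_k|^2$. By Minkowski's inequality,
\[
\sqrt{v^\top Rv}\le\sum_{k\ge k_0}\Big(\E\sum_i\frac{(b_i^{(k)})^2}{H_i'}\Big)^{1/2}\le C\sum_{k\ge k_0}2^k\,4^{-(k-k_0)}\le C2^{k_0}\,.
\]
Since $k_0$ is universal, $R\preceq CI$.
\end{proof}

\section{Proofs: applications}\label{app:app}

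\begin{proof}[Proof of Proposition~\ref{prop:conf}]
Let $r^2=v^\top Rv$ and $Z_v=\ip vU$. Marginals of log-concave functions are log-concave \citep{prekopa}, so $(Q,Z_v)$ has a log-concave density $\pi(q,z)$. The smallest probability of an error larger than $x$ is
\[
e(x)=\E\Big[\inf_y\P(|Z_v-y|>x\mid Q)\Big]=\iint\min\{\pi(q,z),\pi(q,z+2x)\}\,dz\,dq\,.
\]
The first equality is the Hunt--Stein theorem. For the second, the mass of $\pi(q,\cdot)$ outside $[z_0,z_0+2x]$ is $\int_{z<z_0}\pi(q,z)\,dz+\int_{z>z_0}\pi(q,z+2x)\,dz$. This is at least the integral of the minimum. There is equality for some $z_0$, because $\pi(q,z+2x)/\pi(q,z)$ is nonincreasing in $z$.

Let $\rho(x)=\iint\sqrt{\pi(q,z)\pi(q,z+2x)}\,dz\,dq$. Le Cam's inequalities give $\rho^2/2\le e\le\rho$. The function $\rho$ is log-concave with $\rho(0)=1$. Consequently,
\[
e(x)\le1/8\quad\Longrightarrow\quad\rho(x)\le1/2\quad\Longrightarrow\quad e(y)\le2^{-y/x}\ \text{ for all }y\ge x\,.
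\]
Chebyshev's inequality gives $e(3r)\le1/9$, and the upper bound follows.

Conversely, suppose that $e(x)\le1/8$. Let $Z_v'$ be an independent copy of $Z_v$ given $Q$. Then $\P(|Z_v-Z_v'|>2y)\le2e(y)$, so
\[
2r^2=\E(Z_v-Z_v')^2\le4x^2+16\int_x^\infty y\,2^{-y/x}\,dy\le33x^2\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lewis}]
We use the contraction argument of \citet{cp}. Since $\sigma_i\le4s$, the matrix $\Sigma^{-1}$ is within a factor $2K$ of $\sum_i\sigma_i^{p-2}a_ia_i^\top$. Let $t$ be the smallest number with $\Sigma\preceq tL_p$. Then $\sigma_i^{p-2}\ge t^{p/2-1}(a_i^\top L_pa_i)^{p/2-1}$, so $\Sigma\preceq2Kt^{1-p/2}L_p$. By minimality, $t\le(2K)^{2/p}$. In the same way $L_p\preceq(2K)^{2/p}\Sigma$. Now apply Theorem~\ref{thm:main}. For $p>1$, the hypothesis of (iii) holds with constant $K^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:balanced}]
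The function $\sigma^2J_f(\sigma)$ increases continuously from $0$ to $1$, so $\sigma$ is well defined. The matrix $\frac{n\sigma^2}d(A^\top A)^{-1}$ solves \eqref{eq:fixed}, with $\sigma_i=\sigma$ for all $i$. The minimax risk is $\frac1n\Tr(A^\top AR)=\frac{\sigma^2}d\Tr(\Sigma^{-1}R)$, and Theorem~\ref{thm:main}(ii) applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Let $m=d-1$ and $\theta=(\theta_0,\dots,\theta_m)$, and let $v$ select the coordinate $\theta_0$. For $k=1,\dots,m$, observe
\[
Y_k=\theta_k+\eps_k\,,\qquad Y_k'=\theta_k+\theta_0+\eps_k'\,.
\]
Permuting the pairs, or exchanging $Y_k$ and $Y_k'$ for all $k$, amounts to a linear change of parameters. So the design is balanced, with $d/n\in[1/2,1]$. For uniform errors $\sigma^2J_f(\sigma)\asymp\min\{\sigma,1\}$ by Lemma~\ref{lem:N}, and thus $\sigma\asymp1$ in Corollary~\ref{cor:balanced}. Since $v^\top(A^\top A)^{-1}v=2/m$, we get $v^\top\Sigma v\asymp1/m$.

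The differences $Y_k'-Y_k$ form a location model for $\theta_0$, with $m$ errors of triangular density on $[-1,1]$. For that density, $\ell$ is comparable to the distance to $\{-1,1\}$, and Lemma~\ref{lem:N} gives $J(\sigma)\asymp\log(2+1/\sigma)$ for $\sigma\le4$. Theorem~\ref{thm:main} in dimension one provides an equivariant estimator of $\theta_0$ with mean squared error at most $C\sigma^2$, where $2m\sigma^2J(\sigma)=1$. Hence $v^\top Rv\le C/(m\log(2d))$.
\end{proof}

\end{document}
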